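# The Value of Persuasion with Selective Disclosure

Claude

*Autonomous unpublished manuscript*

**Abstract:** In the model of Dai, Fudenberg, and Pei (2026), a sender follows a public experiment with a privately known number of hidden ones and chooses which of their results to report. I show that, as uncertainty about this number grows, her best equilibrium payoff converges to the value of persuasion restricted to credible beliefs. The error is at most proportional to the probability of the most likely number, and this rate is optimal whenever the limit is below her commitment payoff. Neither monotonicity nor a unique optimal experiment is required. When the optimal experiment is unique, I also determine exactly when the commitment payoff is attainable under every distribution of that number. Outside monotone environments, credibility is not enough.

## 1 Introduction

An expert who registers one study can still commission others in private and publish those that turn out well. How much she gains from persuasion then depends on what her audience knows about her capacity for private research.

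Dai, Fudenberg, and Pei (2026), henceforth DFP, study this problem with a sender whose *type* is the number of hidden experiments she can run. They call a belief *credible* if the sender would not gain from proving any state in its support. Their main theorem assumes monotone payoffs and a unique optimal experiment. If that experiment induces only credible beliefs, the commitment payoff is attainable under every type distribution. Otherwise, the sender loses at least some $\eta>0$ on some open set of distributions. This leaves open how large the loss is, and what happens without monotonicity.

To illustrate the answers, take DFP's leading example. The state is good with probability $\pi_0\le 1/3$. The sender's payoff is $0$, $2$, or $3$ according to whether the receiver's belief lies in $[0,1/3)$, $[1/3,2/3)$, or $[2/3,1]$. Commitment yields $6\pi_0$ and full disclosure yields $3\pi_0$. My results show that under every type distribution $p$, her best equilibrium payoff $W(p)$ satisfies
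$$\tfrac92\pi_0\;\le\; W(p)\;\le\;\tfrac92\pi_0+\tfrac92\max_t p(t).$$
In the limit where every type is unlikely, she therefore loses exactly half of her gain over full disclosure.

Theorem 1 gives the general result. The limit is the value $V^c$ of the best experiment that induces only credible beliefs. The error is at most of order $\max_t p(t)$, whatever the shape or support of $p$, and this order cannot be improved. In particular, the supremum of the admissible constants $\eta$ in DFP's theorem is the commitment payoff minus $V^c$.

Theorem 2 removes monotonicity from DFP's characterization. The commitment payoff is attainable under every $p$ if and only if the optimal experiment induces only *strongly credible* beliefs, at which no further news of any kind could benefit the sender. When this condition fails, two types suffice to produce a loss. Theorem 3 extends the limit value to state-dependent sender payoffs.

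Several ingredients come from earlier work. DFP introduce the deviation behind my upper bound, in which a higher type imitates a lower one and then tests the state. They also observe in a footnote that strong credibility is sufficient; its necessity is new.

Arieli and Stewart (2025) study simultaneous hidden experiments with no public one. Their revised paper attains the commitment payoff under DFP's solution concept when types are positive and unbounded and a *consistent punishment* condition holds. With state-independent payoffs that condition is credibility, so their result is the counterpart of the implication (a)⇒(b) in Corollary 1. I adapt their condition in Section 4. I also use their device of repeating one experiment and disclosing its best outcome to show that my rate is optimal.

Lou (2023) obtains a concavification over beliefs that are immune to further learning. His sender has unlimited experiments but must disclose an initial segment of her results. Titova and Zhang (2025) study an informed sender who is constrained, state by state, by her option to prove the state. Here the sender has finite capacity and can disclose any subset of her results. She can induce non-credible beliefs in equilibrium, and the task is to bound what they are worth.

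## 2 The Baseline Model

The model is DFP's; references to their results follow the January 2026 arXiv version. The state $\theta$ lies in a finite set $\Theta$ and has full-support prior $\pi_0$. A receiver (he) chooses $a$ from a finite set $A$ and obtains $u^r(\theta,a)$. The sender (she) obtains $u^s(a)$.

An *experiment* maps states to distributions over a countably infinite set of outcomes, and a *result* is an experiment together with its outcome. Outcomes are independent conditional on $\theta$. Fix a fully revealing experiment $\sigma^F$.

The sender first chooses an initial experiment, whose result is public and generates an *interim belief*. She then privately learns her type $t\in\mathbb N=\{0,1,\dots\}$, drawn independently from $p$. She sequentially runs at most $t$ additional experiments and discloses any subset of their results. The receiver acts after seeing the *message* $h$, which consists of the initial result and the disclosed ones.

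A message is *silent* if it contains no additional result. It is *complete* if $p$ has a largest type $N$ and the message contains $N$ additional results. The *naive belief* $\hat\pi_h$ updates the prior on the results in $h$ as though nothing were concealed. Let $\mu_h$ be the receiver's actual posterior and $v_h$ the sender's expected payoff from his response.

The solution concept is Fudenberg and Tirole's (1991) perfect extended Bayesian equilibrium (PEBE), as adapted by DFP and recalled in Appendix A. On the equilibrium path, $\mu_h$ is the conditional distribution of $\theta$ given $h$. By DFP's Lemma 2, every PEBE also satisfies:

- **(P1)** $\operatorname{supp}\mu_h\subseteq\operatorname{supp}\hat\pi_h$ for every $h$.
- **(P2)** $\mu_h=\hat\pi_h$ for every complete $h$.

## 3 Analysis

### 3.1 Assumptions & Preliminaries

Let $A^*(\pi)$ be the set of receiver best replies to $\pi$, and let $\bar u(\pi)=\max_{a\in A^*(\pi)}u^s(a)$. Except in Theorem 3, I maintain DFP's genericity assumption.

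**Assumption 1.** *Whenever $a\in A^*(\pi)$, some $\pi'$ with $\operatorname{supp}\pi'\subseteq\operatorname{supp}\pi$ has $A^*(\pi')=\{a\}$.*

The receiver then has a unique best reply in each state $\theta$. Let $u(\theta)$ be the sender's payoff from it, so that full disclosure yields $\underline V=u\cdot\pi_0$. Let $D$ be the range of $u^s$, and let $\gamma$ be the smallest positive difference between its values. I ignore the trivial case $D=0$.

For a nonzero $x\in\mathbb R^\Theta_+$, write $|x|=\sum_\theta x(\theta)$ and evaluate $A^*$ and $\bar u$ at the belief $x/|x|$. Set $A^*(0)=A$. A *splitting* of $\pi$ is a finite family of nonnegative vectors $x_i$ that sum to $\pi$. It is generated by the experiment that gives outcome $i$ probability $x_i(\theta)/\pi(\theta)$, and its value is $\sum_i|x_i|\bar u(x_i)$.

The *commitment payoff* $\overline V$ is the largest value of a splitting of $\pi_0$ (Kamenica and Gentzkow, 2011). An experiment with this value is *optimal*. No PEBE yields more than $\overline V$, since posteriors average to $\pi_0$. I say that $\overline V$ is *attainable under $p$* if some PEBE yields it. DFP's second assumption is needed only for Theorem 2.

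**Assumption 2.** *All optimal experiments induce the same distribution of beliefs, denoted $\sigma^*$.*

**Definition 1.** *A belief $\pi$ is* credible *if $\bar u(\pi)\ge u(\theta)$ for all $\theta\in\operatorname{supp}\pi$. It is* strongly credible *if $\bar u(\pi)\ge\bar u(\pi')$ whenever $\operatorname{supp}\pi'\subseteq\operatorname{supp}\pi$.*

Payoffs are *monotone* if $\Theta$ and $A$ can be totally ordered so that $u^s$ is strictly increasing and $u^r$ has strictly increasing differences. The two notions of credibility then coincide, because no best reply to a belief exceeds the best reply to the highest state in its support.

The *credible value* $V^c$ is the largest value of a splitting of $\pi_0$ into credible beliefs. Merging pieces that lead to the same action expresses it as a linear program:
$$V^c=\max\Big\{\sum_a u^s(a)|x_a| \;:\; x_a\ge0,\ \sum_a x_a=\pi_0,\ a\in A^*(x_a),\ x_a(\theta)=0\text{ if }u(\theta)>u^s(a)\Big\}.$$
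Thus $\underline V\le V^c\le\overline V$.

Finally, let $W(p)$ be the supremum of the sender's PEBE payoffs and let $\|p\|=\max_t p(t)$. Let $q(p)$ be the probability of the largest type, with $q(p)=0$ if the support is infinite.

### 3.2 Main Results

**Theorem 1.** *There is a constant $C>0$, depending only on $(\pi_0,u^s,u^r)$, such that:*

1. *For every $p$, the sender's payoff in every PEBE is at most $V^c+C\|p\|$.*
2. *For every $p$, some PEBE gives her at least $V^c-Cq(p)$. If payoffs are monotone, some PEBE gives her at least $V^c$.*
3. *If $V^c<\overline V$, there is $c>0$ such that, for every $m\in(0,1)$, some $p$ with $\|p\|=m$ has $W(p)\ge V^c+cm$.*

Since $q(p)\le\|p\|$, the first two statements give
$$|W(p)-V^c|\le C\|p\|\qquad\text{for every }p.$$

In the product topology on $\Delta(\mathbb N)$, the function $\|p\|$ is continuous and distributions with infinite support are dense. Theorem 1 therefore implies the following.

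**Corollary 1.** *The following are equivalent:*

*(a) Some optimal experiment induces only credible beliefs.*

*(b) $\overline V$ is attainable under every $p$ with infinite support.*

*(c) $\overline V$ is attainable under a dense set of $p$.*

*Moreover, $\{p:W(p)\le\overline V-\eta\}$ has nonempty interior if $\eta<\overline V-V^c$ and empty interior if $\eta>\overline V-V^c$. If payoffs are monotone, $\inf_pW(p)=V^c$.*

The proof of Theorem 1 is in Appendix C. For the upper bound, define the *regret* of type $t$ as her expected gain from a free opportunity to learn and prove the state:
$$R_t=\mathbb E\big[(u(\theta)-v_h)^+\mid t\big].$$

**Lemma 1.** *In every PEBE, $\sum_{t\in\operatorname{supp}p}R_t\le D$.*

Any higher type has that opportunity, so regrets are bounded by payoff increments and their sum telescopes. Average regret is therefore at most $D\|p\|$. A duality argument then shows that each unit of regret adds only a bounded amount to $V^c$.

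For the lower bound, the sender can publicly choose a credible experiment, with unexpected disclosures met by skepticism. By (P2), skepticism cannot deter the largest type, which explains the term $Cq(p)$. The next result shows that this difficulty changes DFP's characterization.

**Theorem 2.** *Suppose Assumption 2 holds.*

1. *If every belief induced by $\sigma^*$ is strongly credible, then $\overline V$ is attainable under every $p$.*
2. *Otherwise, there are $c,\bar z>0$ such that $W(p)\le\overline V-cz$ whenever $p(0)=z\in(0,\bar z)$ and $p(1)=1-z$.*

The proof is in Appendix D. For intuition, take the sender's least preferred belief among those of $\sigma^*$ that are not strongly credible. If she obtains $\overline V$, silence must pay at least as much as that belief wherever the belief can arise. Type 1 would then never settle for it, since she could look for better news and stay silent on failure. So only type 0 can induce it, and type 0 is too rare.

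Under Assumption 2, the two theorems give a full classification:

| Beliefs induced by $\sigma^*$ | $\overline V$ attainable under every $p$ | $\overline V$ attainable under every $p$ with infinite support |
|---|---|---|
| All strongly credible | Yes | Yes |
| All credible, not all strongly credible | No | Yes |
| Not all credible | No | No |

**Example:** The middle case occurs with two states. Let the receiver's four actions be optimal on $[0,0.3]$, $[0.3,0.6]$, $[0.6,0.8]$, and $[0.8,1]$, with sender payoffs $0,3,4,0$. Let $\pi_0=0.05$. Every belief is credible. The unique optimal experiment induces $0$ and $0.3$, and the latter is not strongly credible. Hence DFP's Theorem 1 is false if monotonicity is simply dropped.

## 4 Discussion

**Multiple Optimal Experiments:** The second statement of Theorem 2 needs Assumption 2. Add to the example an action that is optimal on $[0.1,0.3]$ and pays the sender $1$. The optimal experiments are now those supported on $\{0,0.1,0.3\}$, and each induces a belief that is not strongly credible. Nevertheless, $\overline V$ is attainable under every $p$. Appendix E verifies this and proves that two types remain decisive in such cases.

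**Proposition 1.** *Suppose every optimal experiment induces only credible beliefs. Then $\overline V$ is attainable under every $p$ if and only if it is attainable under every $p$ supported on $\{0,1\}$.*

If the optimal joint distribution of states and actions is unique, either all optimal experiments induce only credible beliefs or none does. Proposition 1 and Corollary 1 then cover both possibilities.

**State-Dependent Sender Payoffs:** Now allow an arbitrary payoff $u^s(\theta,a)$, extended linearly to beliefs and mixed actions, and drop both assumptions. For nonempty $T\subseteq\Theta$, let $\mathcal B(T)$ be the set of mixed actions that are best replies to some belief supported in $T$.

Call $(\pi,\alpha)$ a *credible pair* if $\alpha$ is a mixed best reply to $\pi$ and, for every nonempty $T\subseteq\operatorname{supp}\pi$, some $\beta_T\in\mathcal B(T)$ satisfies
$$u^s(\theta,\beta_T)\le u^s(\theta,\alpha)\qquad\text{for all }\theta\in T.$$
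This imposes Arieli and Stewart's condition belief by belief, since punishments can depend on the public result.

Credible pairs form a compact set, and every degenerate belief belongs to one. Let $V^c$ be the maximum of $\mathbb E[u^s(\pi,\alpha)]$ over distributions of credible pairs with $\mathbb E[\pi]=\pi_0$. In the baseline model this agrees with the earlier definition.

**Theorem 3.** *For arbitrary payoffs, there is a constant $C$ such that, for every $p$, every PEBE gives the sender at most $V^c+C\|p\|$. If $p$ has infinite support, some PEBE gives her at least $V^c$.*

The proof is in Appendix F. Thus, in every finite persuasion problem, the commitment payoff is attainable under all distributions with infinite support if and only if it equals $V^c$.

## 5 Conclusion

When the receiver knows little about the sender's capacity, the best she can do is approximately the best credible experiment. The error vanishes linearly in the probability of the most likely type. With a unique optimal experiment, retaining the commitment payoff under all type distributions is equivalent to strong credibility.

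I have not obtained an exact formula for $W(p)$ at every fixed $p$. Nor do I characterize attainability under all $p$ in non-monotone environments where some, but not all, optimal experiments induce only credible beliefs.

# Appendices

## A Constructing PEBE

The game tree contains only chance moves of positive probability. A *conditional probability system* assigns to each nonempty set $E$ of terminal nodes a distribution $\nu(\cdot\mid E)$ on $E$, with $\nu(E_3\mid E_1)=\nu(E_3\mid E_2)\nu(E_2\mid E_1)$ whenever $E_3\subseteq E_2\subseteq E_1$ and $E_2\ne\emptyset$. Identify each node with its terminal successors. A strategy profile and such a system form a PEBE if:

1. The strategies are sequentially rational given $\nu$.
2. Conditional on any node, the next move and outcome have their prescribed probabilities.
3. When the same move and outcome follow two nodes in one information set, the relative probability of those nodes is multiplied by the outcome's likelihood ratio.

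Consider strategies in the game that follows an interim belief $\pi$. Call a message *free* if it has probability zero in that game, is not complete, and has a non-degenerate naive belief.

A *continuation equilibrium* consists of receiver beliefs and sequentially rational strategies that mix over finitely many moves at each information set. The beliefs must satisfy (P1), (P2), and Bayes' rule at messages of positive probability. I also require one of the following:

- **(i)** Beliefs at free messages are degenerate, and a sender whose first additional experiment was $\sigma^F$ never sends a free message.
- **(ii)** The support of $p$ is infinite, and all types $t\ge1$ start with the same experiment $\tau$. At every history that starts with $\tau$, the sender stops and sends a message that is not free.

**Lemma 2.** *Suppose each interim belief $\pi$ has a continuation equilibrium with sender payoff $\phi(\pi)$, where $\phi$ is upper semicontinuous. Then some PEBE gives the sender the maximum of $\sum_i|x_i|\phi(x_i/|x_i|)$ over splittings of $\pi_0$.*

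*Proof.* By upper semicontinuity and Carathéodory's theorem, some splitting maximizes $\mathbb E[\phi]$ over all distributions of beliefs with mean $\pi_0$. Let the sender choose it. It remains to construct $\nu$, which I do lexicographically, in the spirit of Blume, Brandenburger, and Dekel (1991).

Call a move a *tremble* if the strategies give it probability zero at its information set. Call a sender history *marked* if its additional experiments begin with $\sigma^F$ in case (i), or with $(\tau,\sigma^F)$ in case (ii). Assign costs to trembles as follows:

- Cost 0 applies to initial experiments and receiver actions. It also applies to experimenting or stopping at a history that is marked, or becomes marked by that move.
- Cost 1 applies to sending a free message $h$ at a marked history where the revealed state $\theta$ has $\mu_h(\theta)>0$.
- Cost 2 applies to all other trembles.

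Well-order the labels of all moves: experiments, stopping, sets of disclosed positions, and actions. The *rank* of a node is its total cost followed by the multiset of labels of the trembles leading to it. Compare ranks lexicographically, comparing multisets at the largest label whose multiplicities differ. This is a well-order, and adding the same tremble to two ranks preserves their order.

The *weight* of a node is a product over the moves leading to it. Chance moves and non-trembles contribute their probabilities. Trembles at the initial experiment or by the receiver contribute $1$. Other trembles of type $t$ contribute $1/(t+2)$. For cost-1 trembles, this is multiplied by a factor in $(0,1]$ that, given $h$, is proportional to $\mu_h(\theta)/\hat\pi_h(\theta)$.

Type $t$ moves at most $t+2$ times after the initial result. Summing over the possible positions of trembles shows that the terminal nodes with a given multiset of $n$ trembles have total weight at most $3^n$. We can therefore define $\nu(\cdot\mid E)$ by normalizing the weights of the lowest-ranked nodes in $E$. This is a conditional probability system.

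The lowest-ranked terminal successors of a node are those with no further tremble. They share its rank, and their weights sum to its weight. Conditions 2 and 3 follow, and the sender updates on her own results by Bayes' rule. The receiver's beliefs are Bayesian at messages of positive probability in the continuation game. They are naive at complete messages, which reveal all of the sender's results, and at messages compatible with only one state.

Now let $h$ be free, with $k$ additional results. A cost-0 path either has no sender tremble after the initial result, or is marked and ends with a prescribed disclosure. Neither kind leads to $h$. Some type can run $k+1$ experiments in case (i), and $k+2$ in case (ii). So cost-1 paths to $h$ exist in exactly the states in $\operatorname{supp}\mu_h$. This settles case (i).

In case (ii), fix the type, the sequence of experiments, and the disclosed positions on such a path. These determine its rank. Summing over concealed outcomes gives state $\theta$ a weight proportional to $\hat\pi_h(\theta)\cdot\mu_h(\theta)/\hat\pi_h(\theta)$. Hence the belief at $h$ is $\mu_h$. ∎

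Below, the receiver is *skeptical* at $h$ if he is certain of a state that minimizes $u$ on $\operatorname{supp}\hat\pi_h$. Such a message pays at most $u(\theta)$ in every state $\theta$ in which it can be sent.

## B Implications of Assumption 1

The following is a quantitative version of DFP's Lemma 3.

**Lemma 3.** *Take finitely many nonzero vectors $x_i\ge0$ and actions $a_i\in A^*(x_i)$. There is $\kappa\in(0,1)$ such that, for each $\delta\in(0,1)$, there are vectors $x_i^\delta$ with $(1-\delta)x_i\le x_i^\delta\le x_i$ and*
$$A^*(y)=\{a_i\}\qquad\text{whenever }(1-\kappa\delta)x_i^\delta\le y\le x_i^\delta.$$

*Proof.* After rescaling, Assumption 1 gives a nonzero $x_i'\le x_i$ with $A^*(x_i')=\{a_i\}$. Put $x_i^\delta=(1-\delta)x_i+\delta x_i'$. The unnormalized advantage of $a_i$ over any other action at $x_i^\delta$ is at least $\delta$ times its strictly positive advantage at $x_i'$. Passing to $y$ changes this advantage by at most a constant times $\kappa\delta$. Take $\kappa$ small. ∎

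## C Proofs of Lemma 1 and Theorem 1

### C.1 The Upper Bound

*Proof of Lemma 1.* Let $V_t=\mathbb E[v_h\mid t]$. A type $t'>t$ can run type $t$'s experiments, determine the message $h$ that type $t$ would send, and then run $\sigma^F$. She can then send $h$ or prove the state, whichever pays more. By (P1), and because the type is independent of the state and the initial result,
$$V_{t'}\ge\mathbb E[\max\{v_h,u(\theta)\}\mid t]=V_t+R_t.$$
Also $V_t+R_t\le\max u^s$. For any types $t_1<\dots<t_n$ in the support, it follows that
$$\sum_{i=1}^nR_{t_i}\le V_{t_n}+R_{t_n}-V_{t_1}\le D.\qquad∎$$

The credible value is concave in the prior, and $\pi_0$ is interior. So there is $\lambda\in\mathbb R^\Theta$ with $\lambda\cdot\pi_0=V^c$ and $\lambda\cdot\pi\ge\bar u(\pi)$ for every credible $\pi$. Let $P_a$ be the polytope of beliefs at which $a$ is optimal. I claim that some $K\ge0$ satisfies
$$u^s(a)-\lambda\cdot\pi\le K\sum_\theta\pi(\theta)\big(u(\theta)-u^s(a)\big)^+\qquad\text{for all }a\in A,\ \pi\in P_a.\tag{1}$$

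Both sides are affine in $\pi$, so it suffices to check the vertices of each $P_a$. A vertex at which the sum is zero is credible, so the left side is nonpositive there. A large $K$ handles the finitely many other vertices.

Apply (1) to $\mu_h$ and the sender-preferred best reply $a$, for which $u^s(a)\ge v_h$. This gives
$$v_h\le\lambda\cdot\mu_h+K\sum_\theta\mu_h(\theta)(u(\theta)-v_h)^+.$$
Taking expectations and using Lemma 1,
$$\mathbb E[v_h]\le V^c+K\sum_tp(t)R_t\le V^c+KD\|p\|.$$
This proves the first statement. In the introductory example, $\lambda=(0,9/2)$, $K=3/2$, and $D=3$.

### C.2 The Lower Bound

If $p(0)=1$, Lemma 2 with $\phi=\bar u$ yields $\overline V$. Otherwise write $z=p(0)$ and $q=q(p)$. Call a type *intermediate* if it is neither zero nor the largest type.

For $v\in\mathbb R$ and $x\ge0$, define
$$\Phi_v(x)=\max\Big\{v|x_\emptyset|+\sum_au^s(a)|x_a|\;:\;(x_\emptyset,(x_a)_{a\in A})\text{ splits }x,\ a\in A^*(x_a)\Big\}.\tag{2}$$
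This is the value of persuasion when silence is available and pays $v$. It is concave, superadditive, and piecewise linear in $x$, and jointly continuous in $(v,x)$.

A *threshold profile* at $\pi$ consists of a mixed action $\alpha$ with sender payoff $v$, a vector $b$, and a splitting $(x_\emptyset,(x_a))$ such that:

- **(T1)** $b$ maximizes $\sum_\theta b(\theta)(v-u(\theta))$ subject to $0\le b\le\pi$.
- **(T2)** The splitting solves (2) at $x=\pi$.
- **(T3)** $\alpha$ is supported on $A^*(s)$, where $s=z\pi+(1-z-q)b+qx_\emptyset$.

Its payoff is
$$zv+(1-z-q)\sum_\theta\pi(\theta)\max\{v,u(\theta)\}+q\Phi_v(\pi),\tag{3}$$
which is at least $v$.

Threshold profiles exist by Kakutani's theorem. The three conditions are closed jointly in $\pi$ and the profile. Hence the largest payoff $\phi_p(\pi)$ of a threshold profile exists and is upper semicontinuous in $\pi$.

**Lemma 4.** *Every threshold profile yields a continuation equilibrium with payoff (3).*

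*Proof.* Intermediate types run $\sigma^F$, conceal state $\theta$ with probability $b(\theta)/\pi(\theta)$, and otherwise disclose it. The largest type, if there is one, generates the splitting. She is silent after outcome $\emptyset$. After any other outcome, she exhausts her capacity with uninformative experiments and discloses everything.

At complete messages, the receiver is naive and breaks ties in the sender's favor. If $s\ne0$, he meets silence with belief $s/|s|$ and action $\alpha$. He is skeptical at all other messages. These beliefs satisfy Bayes' rule, (P1), and (P2).

Suppose $s\ne0$, and consider any history where the sender has belief $\pi'$ and can still experiment. An intermediate type can obtain at most $\max\{v,u(\theta)\}$ in state $\theta$, and $\sigma^F$ achieves this.

If the largest type ends with belief $\pi''$, she obtains $v$, or $\bar u(\pi'')$, or at most $u\cdot\pi''$. None of these exceeds $\Phi_v(\pi'')$. By concavity she can expect at most $\Phi_v(\pi')$, which she achieves by solving (2) at $\pi'$ and proceeding as above. Once experimentation ends, the sender picks a best message from a finite set. This defines optimal play at all histories, in agreement with (T1) and (T2).

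If $s=0$, nobody is silent on the path, and skeptical silence is no better than proving the state. The prescribed play therefore remains optimal and has the same payoff. Optimal play elsewhere is defined as before, using the skeptical payoff from silence.

Finally, a sender who has run $\sigma^F$ weakly prefers proving the state to any free message. Breaking ties that way gives condition (i). ∎

Suppose $\pi$ is credible and $q=0$. Take the sender-preferred best reply, $b=\pi$, and any solution of (2). This is a threshold profile, so $\phi_p(\pi)\ge\bar u(\pi)$. If $\pi$ is strongly credible, the same holds for every $q$, with $x_\emptyset=\pi$. By Lemma 2, some PEBE yields at least $V^c$ if $q=0$ or payoffs are monotone.

For the remaining case, take a credible splitting $(x_i)$ of value $V^c$, with sender-preferred actions $a_i$, and apply Lemma 3. If $0<q<\kappa$, set $\delta=q/\kappa$. At $\pi=x_i^\delta/|x_i^\delta|$, take $\alpha=a_i$, $b=\pi$, and any solution of (2). Then $(1-q)\pi\le s\le\pi$, so (T3) holds and $\phi_p(\pi)\ge u^s(a_i)$.

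The vectors $x_i^\delta$ leave out mass at most $\delta$. Lemma 2 therefore gives a PEBE with payoff at least $V^c-Dq/\kappa$. If $q\ge\kappa$, the PEBE from Lemma 2 satisfies this bound trivially. This proves the second statement.

### C.3 Optimality of the Rate

Assume $V^c<\overline V$. The construction gives type 1 a strict gain over full disclosure, and uses it to compensate her for occasionally inducing non-credible beliefs.

**Step 1: A state with a strict gain.** First, $V^c>\underline V$. If $u$ is not constant, pool a little of a worst state with a best state, which leaves the receiver's strict best reply unchanged. If $u$ is constant, $\overline V>\underline V$ implies that $\bar u$ exceeds this constant at some belief. That belief is credible and can be induced with small probability. In both cases, reveal the remaining mass.

Take a credible splitting of value $V^c$. Break into degenerate pieces every piece $x$ with $u(\theta)=\bar u(x)$ throughout its support. Some non-degenerate piece remains. Choose one with the lowest $\bar u$, and a state $\theta^*$ in its support at which $u$ is strictly below that value.

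Let $(x_i)_{i\in I}$ be the pieces that are not concentrated on $\theta^*$, and put $\tilde u(\theta)=u(\theta)+\gamma\mathbf 1\{\theta=\theta^*\}$. Then $\bar u(x_i)\ge\tilde u(\theta)$ for all $i\in I$ and $\theta\in\operatorname{supp}x_i$. Also
$$\omega:=\min_\theta\sum_{i\in I}x_i(\theta)>0.$$

**Step 2: The target outcome.** Fix $m\in(0,1)$ and set
$$\xi=\frac{\gamma\omega}{4(D+\gamma)},\qquad\varepsilon=\frac{\xi\omega m}{4}.$$
Let $(x^*_k)$ be an optimal splitting. Each of its pieces pays at least $\min u$, since otherwise revealing that piece would be better. The vectors $(1-\varepsilon)x_i$ for $i\in I$ and $\varepsilon x_k^*$, with the remaining mass revealed, have value $V^c+\varepsilon(\overline V-V^c)$.

Apply Lemma 3 to these vectors and their sender-preferred actions. Then shrink them slightly and add a small multiple of $\pi_0$ to each. This gives strictly positive vectors $y_1,\dots,y_J$, arbitrarily close to the originals, at which those actions $a_j$ are strictly optimal and whose sum $\rho$ satisfies $\rho\le\pi_0$.

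Index them so that $v_j=u^s(a_j)$ is nondecreasing. For a small enough perturbation, every $\theta$ satisfies
$$\rho(\theta)\ge\omega/2,\qquad\sum_{j:\,v_j<\tilde u(\theta)}y_j(\theta)\le2\varepsilon,\tag{4}$$
and
$$\sum_jv_j|y_j|+u\cdot(\pi_0-\rho)>V^c+\tfrac{\varepsilon}{2}(\overline V-V^c).\tag{5}$$

**Step 3: The experiment.** Let $p(1)=m$. Spread the remaining probability over infinitely many types $t\ge M\ge2$, giving each at most $m$. The function $g(r)=\sum_tp(t)r^t$ is an increasing bijection of $[0,1]$. Define an experiment $\tau$ with outcomes $1,\dots,J$ and distribution functions $F_\theta$ by
$$g(F_\theta(j))=\sum_{i\le j}y_i(\theta)/\rho(\theta).$$
Every outcome is possible in every state.

Consider the interim belief $\pi=\rho/|\rho|$. Suppose each type $t$ disclosed the highest of $t$ draws from $\tau$, as in Arieli and Stewart (2025). Then state $\theta$ and outcome $j$ would have joint probability $y_j(\theta)/|\rho|$.

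Since $g(r)\ge mr$, (4) implies that a single draw satisfies
$$\Pr\big(v_j<\tilde u(\theta)\mid\theta\big)\le\frac{4\varepsilon}{\omega m}=\xi.\tag{6}$$

**Step 4: Incentives.** At $\pi$, let the receiver play $a_j$ when the only disclosed result is $(\tau,j)$, and be skeptical otherwise.

Consider any sender plan from any history. When it first calls for an experiment other than $\tau$, let her instead use $\sigma^F$ for her last available experiment and $\tau$ for all the others. She then has at least as many draws of $\tau$ and can also secure $u(\theta)$, so she is weakly better off. Extra draws of $\tau$ never hurt.

It is thus optimal to run $\tau$ until one experiment remains, and then choose the better of $\tau$ and $\sigma^F$. Let her send a best available message, breaking ties first toward her highest $\tau$-outcome and then toward proving the state. Condition (i) holds. If she has only $\tau$-results, she discloses the highest one, since skeptical messages then pay $\min u\le v_1$.

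By (6), type 1's gain from choosing $\tau$ over $\sigma^F$ is at least
$$\gamma\pi(\theta^*)-\xi(D+\gamma)\ge\gamma\omega/4>0.$$

For $t\ge M$, couple the sender's play with $t$ draws from $\tau$, independent conditional on the state. She discloses their maximum unless the last draw strictly exceeds all the others, or the first $t-1$ all pay less than $u(\theta)$. These events have total probability at most $1/M+\xi^{M-1}$.

The joint distribution of states and messages therefore converges to $(y_j/|\rho|)_j$ as $M\to\infty$. The vectors $y_j$ do not depend on $M$ and have strict best replies. So for large $M$, the receiver's actions are optimal at his Bayesian posteriors, and we have a continuation equilibrium.

Use it at $\pi$ if its payoff exceeds $\phi_p(\pi)$, and otherwise use the best threshold profile. Use the best threshold profile at every other interim belief. The resulting payoff function is upper semicontinuous. The sender can initially induce $\pi$ with probability $|\rho|$ and reveal the remaining mass. For large $M$, Lemma 2 and (5) give $W(p)\ge V^c+cm$, where $c=\xi\omega(\overline V-V^c)/8$. ∎

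## D Proof of Theorem 2

Appendix C.2 shows that $\phi_p(\pi)\ge\bar u(\pi)$ at every strongly credible belief. Together with Lemma 2, this proves the first statement.

For the second, let $\sigma^*$ induce the distinct beliefs $\pi^1,\dots,\pi^k$. Write $w_j=\bar u(\pi^j)$ and $S_j=\operatorname{supp}\pi^j$. Let $\pi^1$ have the lowest payoff among those that are not strongly credible.

Fix $p(0)=z\in(0,1)$, $p(1)=1-z$, and a PEBE with payoff $\overline V-L$. In this appendix, $C$ denotes a constant that depends only on $(\pi_0,u^s,u^r)$ and may change from line to line. Let $j(h)$ minimize $\|\mu_h-\pi^j\|_1$, and put
$$d_h=\|\mu_h-\pi^{j(h)}\|_1+|v_h-w_{j(h)}|.$$

**Lemma 5.** *$\mathbb E[d_h]\le CL$ and $\Pr(j(h)=1)\ge\sigma^*[\pi^1]-CL$.*

*Proof.* Given $h$ and the realized action $a$, draw a vertex $e$ of $P_a$ with conditional mean $\mu_h$. There are finitely many possible pairs $(e,u^s(a))$, and the distributions over them with $\mathbb E[e]=\pi_0$ form a polytope.

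The largest expected payoff on this polytope is $\overline V$. By Assumption 2 it has a unique maximizer, which gives $(\pi^j,w_j)$ probability $\sigma^*[\pi^j]$. A linear function on a polytope falls at least linearly with distance from a unique maximizer. So the distribution of $(e,u^s(a))$ is within $CL$ of that maximizer.

For each $a$, at most one vertex $e$ of $P_a$ makes $(e,u^s(a))$ one of the pairs $(\pi^j,w_j)$. Otherwise two beliefs of $\sigma^*$ could be merged without loss, contrary to Assumption 2. Conditional on $(h,a)$, the expectation of $\|e-\mu_h\|_1$ is therefore at most four times the probability that $(e,u^s(a))$ is not such a pair. Hence $\mathbb E\|e-\mu_h\|_1\le CL$.

Since the $\pi^j$ are distinct, Markov's inequality now gives $(e,u^s(a))=(\pi^{j(h)},w_{j(h)})$ outside an event of probability at most $CL$. Both claims follow, using $v_h=\mathbb E[u^s(a)\mid h]$. ∎

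Choose $\ell>0$ such that $\|\mu-\pi^1\|_1<\ell$ implies both $\bar u(\mu)\le w_1$ and $\mu(\theta)\ge\ell$ for all $\theta\in S_1$. Let $H=\{h:j(h)=1,\ d_h<\ell\}$. By Lemma 5,
$$\Pr(H)\ge\sigma^*[\pi^1]-CL.\tag{7}$$

Condition on an initial result with interim belief $\pi$, and write $\Pr_\pi$ for the conditional probability. Let $v,j,d$ be the values of $v_h,j(h),d_h$ at the silent message. This continuation game is a version of Dye's (1985) model with chosen evidence; see also Shishkin (2023). I claim that
$$\Pr\nolimits_\pi(H)\le C\big(z+d+\pi(\Theta\setminus S_j)\big).\tag{8}$$

Put $y(\theta)=\Pr_\pi(\theta,\,h\in H\mid t=1)$. For every $\theta\in S_1$, Bayes' rule gives
$$\ell\,\Pr\nolimits_\pi(H)\le\Pr\nolimits_\pi(\theta,\,h\in H)\le\min\{\pi(\theta),\,z+y(\theta)\}.\tag{9}$$
If $S_1\not\subseteq S_j$, this proves (8).

Suppose instead that $S_1\subseteq S_j$. Then $w_j\ge w_1$, since otherwise $\pi^j$ would not be strongly credible and would contradict the choice of $\pi^1$. Hence $v\ge w_1-d$.

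Every non-silent message is complete. By (P2) and Lemma 3, type 1 can approximate a solution of (2) while giving the receiver strict incentives. Her equilibrium payoff is therefore at least
$$\Phi_v(\pi)\ge\Phi_v(\pi-y)+\Phi_v(y).$$

Her play outside $H$ generates a feasible solution of (2) at $\pi-y$: put silence in $x_\emptyset$ and group the other messages by the receiver's action. It thus contributes at most $\Phi_v(\pi-y)$. Her play in $H$ contributes at most $w_1|y|$. Consequently $\Phi_v(y)\le w_1|y|$.

Since $\pi^1$ is not strongly credible, some $\pi'$ supported in $S_1$ has $\bar u(\pi')\ge w_1+\gamma$. Let $\varepsilon=\min_{\theta\in S_1}y(\theta)$, so that $\varepsilon\pi'\le y$. Disclosing $\varepsilon\pi'$ and concealing the rest gives
$$w_1|y|\ge\Phi_v(y)\ge\varepsilon(w_1+\gamma)+(|y|-\varepsilon)(w_1-d).$$
Thus $\varepsilon\le d/\gamma$, and (9) yields (8).

Finally, let $r$ be the conditional probability of silence and $\mu$ the posterior after it. Type 0 is always silent, so $r\mu\ge z\pi$. Hence both $zd$ and $z\pi(\Theta\setminus S_j)$ are at most $rd$. Moreover, $\mathbb E[rd]\le\mathbb E[d_h]\le CL$. Averaging (8) over initial results and using (7),
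$$\sigma^*[\pi^1]\le C(z+L/z).$$
For $z<\sigma^*[\pi^1]/(2C)$, this implies $L\ge z\,\sigma^*[\pi^1]/(2C)$. ∎

## E Multiple Optimal Experiments

*Proof of Proposition 1.* Only sufficiency needs proof. Fix $p$ with $p(0)<1$, and let $q=q(p)$. If $q=0$, apply Theorem 1. If $q=1$, then (3) gives $\phi_p(\pi_0)\ge\overline V$.

Otherwise, take a PEBE that yields $\overline V$ when types 0 and 1 have probabilities $1-q$ and $q$. Merging messages by the receiver's action produces an optimal experiment at which those actions are sender-preferred. Its beliefs are credible, so $u^s(a)\ge u(\theta)$ almost surely. Because type 0 is silent, the payoff $v$ from silence satisfies $v\ge u(\theta)$ on the support of almost every interim belief $\pi$.

As in Appendix D, type 1's play generates a feasible solution of (2) and yields at least $\Phi_v(\pi)$. It therefore satisfies (T2). Setting $b=\pi$ gives a threshold profile for $p$ with the same silent vector $s$ and the same payoff. Lemma 2 completes the proof. ∎

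*The example of Section 4.* Given $q=q(p)$, consider the interim belief $\pi_q=0.3/(3-2q)\in[0.1,0.3]$. Let silence pay $1$, so that intermediate types conceal both states.

Problem (2) is solved by inducing belief $0.3$ with probability $1/(3-2q)$ and otherwise concealing belief $0$. If $q<1$, the posterior after silence is
$$\frac{(1-q)\pi_q}{1-q/(3-2q)}=0.1.$$
If $q=1$, then $s=0$. In either case this is a threshold profile, with payoff $10\pi_q$. Splitting the prior between $0$ and $\pi_q$ yields $10\pi_0=\overline V$.

## F Proof of Theorem 3

**The upper bound.** Let $D$ now be the range of $u^s(\theta,a)$. Fix a PEBE and an initial result whose interim belief has support $S$. For nonempty $T\subseteq S$, consider the experiment that asks whether $\theta\in T$. Let $\beta_T$ be the receiver's response when its affirmative outcome is the only disclosed result. By (P1), $\beta_T\in\mathcal B(T)$.

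Writing $\alpha_h$ for the response to $h$, define for $\theta\in S$
$$y_h(\theta)=\max_{T:\,\theta\in T\subseteq S}\big(u^s(\theta,\beta_T)-u^s(\theta,\alpha_h)\big)^+,$$
and let $R_t=\mathbb E[y_h(\theta)\mid t]$.

Any type $t'\ge t+2$ can imitate type $t$, learn the state, and then certify the best set $T$ if doing so is profitable. Thus $V_{t'}\ge V_t+R_t$. Apply the telescoping argument of Lemma 1 separately to the odd- and even-numbered elements of $\operatorname{supp}p$. This gives $\sum_tR_t\le2D$, and hence
$$\mathbb E[\mu_h\cdot y_h]\le2D\|p\|.\tag{10}$$

By concavity, choose $\lambda$ with $\lambda\cdot\pi_0=V^c$ and $\lambda\cdot\pi\ge u^s(\pi,\alpha)$ for all credible pairs. Fix $S$, the support $B$ of $\alpha_h$, and the supports $B_T$ of the responses $\beta_T$. Then $\mu_h$ lies in the polytope
$$X=\{\mu\in\Delta(S):B\subseteq A^*(\mu)\}.$$
Also $(\alpha_h,(\beta_T),y_h)$ lies in the polytope $Y$ defined by $\alpha\in\Delta(B)$, $\beta_T\in\Delta(B_T)$, $y\in[0,D]^S$, and
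$$y(\theta)\ge u^s(\theta,\beta_T)-u^s(\theta,\alpha)\qquad\text{whenever }\theta\in T\subseteq S.$$

I claim that some $K\ge0$ satisfies
$$u^s(\mu,\alpha)-\lambda\cdot\mu\le K\,\mu\cdot y\qquad\text{on }X\times Y.\tag{11}$$
Both sides are affine in each factor separately, so it suffices to check pairs of vertices. If $\mu\cdot y=0$, then $(\mu,\alpha)$ is a credible pair, because $\Delta(B_T)\subseteq\mathcal B(T)$. The left side is then nonpositive. A large $K$ handles the remaining pairs.

There are finitely many choices of $(S,B,(B_T))$, so one $K$ works for all equilibria and all $p$. Taking expectations in (11) and using (10) bounds the sender's payoff by $V^c+2KD\|p\|$.

**The lower bound.** Let $p$ have infinite support and put $z=p(0)<1$. For each $\pi$, consider the following finite disclosure game. With probability $z$, the sender must report $\Theta$. Otherwise she knows $\theta$ and may report any set $T\ni\theta$.

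Call $(\tau,(\mu_T,\beta_T)_T)$ a *solution* if:

- For every $\theta$, the distribution $\tau(\cdot\mid\theta)$ is supported on maximizers of $u^s(\theta,\beta_T)$ over $T\ni\theta$.
- For every nonempty $T\subseteq\Theta$, $\mu_T\in\Delta(T)$ and $\beta_T$ is a best reply to $\mu_T$.
- The vector $s_T(\theta)=\pi(\theta)\big[(1-z)\tau(T\mid\theta)+z\mathbf 1\{T=\Theta\}\big]$ satisfies $s_T=|s_T|\mu_T$.

For full-support $\pi$, a sequential equilibrium of this finite game is a solution (Kreps and Wilson, 1982). The conditions are closed, so solutions exist for every $\pi$, and their highest sender payoff $\phi(\pi)$ is upper semicontinuous.

If $(\pi,\alpha)$ is a credible pair with $S=\operatorname{supp}\pi$, there is a solution in which every state in $S$ reports $\Theta$. Set $(\mu_\Theta,\beta_\Theta)=(\pi,\alpha)$. For every other $T$ that meets $S$, use the punishment for $T\cap S$ and a belief supporting it. Choose the remaining beliefs, best replies, and reports in any way that satisfies the first two conditions. Hence $\phi(\pi)\ge u^s(\pi,\alpha)$.

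Every solution yields a continuation equilibrium with the same payoff. Each type $t\ge1$ runs $\tau$ once, viewed as an experiment. She discloses its outcome $T$, except that she is silent if $T=\Theta$. At these messages, when they have positive probability, the receiver uses the corresponding $(\mu_T,\beta_T)$. At any other message $h$, he uses $(\mu_T,\beta_T)$ for $T=\operatorname{supp}\hat\pi_h$.

Every message available in state $\theta$ triggers $\beta_T$ for some $T\ni\theta$. So $\tau$ delivers the highest feasible payoff in every state. At any history containing a $\tau$-result, it is therefore optimal to stop and report according to the first such result. At other histories, the sender runs $\tau$ if she can and otherwise sends a best available message.

Condition (ii) holds, and Lemma 2 gives a PEBE with payoff at least $V^c$. ∎
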